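\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\Q}{\mathbf{Q}}\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}\newcommand{\EE}{\mathcal{E}}\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\Ell}{\mathrm{Ell}}\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\TMF}{TMF}\DeclareMathOperator{\Tmf}{Tmf}\DeclareMathOperator{\tmf}{tmf}
\DeclareMathOperator{\TAF}{TAF}\DeclareMathOperator{\MU}{MU}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{mydef}[theorem]{Definition}

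\title{Classifying multiplicative operations on\\ topological modular and automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the multiplicative stable operations between the even periodic cohomology theories produced by Lurie's theorem, at every height and prime. If the base of the target meets the locus of maximal height, then every map of homotopy ring spectra between two such theories of equal height comes from a unique isomorphism of $p$-divisible groups, and so lifts to a map of $\E_\infty$-rings. Applications include a global version for topological automorphic forms, which recovers the universal abelian scheme up to isogeny, and a proof that Adams operations and isogenies generate all multiplicative operations on elliptic cohomology with full level structure.
\end{abstract}

\tableofcontents

\section*{Introduction}
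\addcontentsline{toc}{section}{Introduction}

In this article, we show that the cup product on topological modular or automorphic forms remembers the $p$-divisible group from which the theory was built. As a result, multiplicative operations on these theories lift to maps of $\E_\infty$-rings (Theorems \ref{A} and \ref{B}). We then identify these operations with isogenies (Theorems \ref{C} and \ref{D}). Finally, we show that complex bordism sees no multiplicative endomorphisms of $\tmf$ or $\TMF$ other than the Adams operations (Theorem \ref{E}).

\subsection*{Motivation}

The Goerss--Hopkins--Miller theorem \cite{GH} says in particular that every multiplicative map between Lubin--Tate theories of the same height is an $\E_\infty$-map. Lurie's theorem \cite{BL,DavL} globalises the existence of these $\E_\infty$-rings. It attaches an $\E_\infty$-ring to each versal family $G$ of one-dimensional $p$-divisible groups, and an $\E_\infty$-map to each isomorphism of such families. Davies used this functoriality to construct Adams operations on $\TMF$ and, with further work, on $\Tmf$ \cite{Dav}, as well as Hecke operators \cite{DavH}. He remarks in \cite[\S1.2]{Dav} that no other $\E_\infty$-automorphisms of $\TMF_p$ are evident, and asks whether further elements of the Morava stabiliser group might act.

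One might expect many more multiplicative operations than Lurie's theorem provides. By Landweber's theorem, such an operation needs only an isomorphism of \emph{formal} groups $\widehat{G}$. At the generic point of the base, $G$ has height $n$ and $\widehat{G}$ has height $1$, so $\widehat{G}$ sees neither the \'etale quotient of $G$ nor the extension that makes the family versal. Over the ordinary locus, there are indeed multiplicative operations which are not $\E_\infty$ (Proposition \ref{ordinary}). We will see that a single point of height $n$ removes all of them.

\subsection*{Main results}

Fix a prime $p$. We call the input $(X,G)$ of Lurie's theorem a \emph{Lurie pair}, and write $\EE(X,G)$ for the associated $\E_\infty$-ring. The pair is \emph{anchored} if each connected component of $X$ has a point at which $G$ is connected; see Definition \ref{pair}. A \emph{ring map} always means a unital multiplicative map in the homotopy category of spectra.

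\begin{thmA}\label{A}
Let $(X,G)$ and $(X',G')$ be affine Lurie pairs of the same height, with $(X',G')$ anchored. Then Lurie's construction is a bijection
\[\left\{f\colon X'\to X,\ \varphi\colon G'\xrightarrow{\simeq} f^\ast G\right\}\xrightarrow{\ \simeq\ }\left\{\text{ring maps } \EE(X,G)\to \EE(X',G')\right\}.\]
In particular, every such ring map lifts to a map of $\E_\infty$-rings, and the map $f$ which it induces is \'etale.
\end{thmA}

The proof rests on a rigidity statement in algebraic geometry: under a mild hypothesis at one point, a $p$-divisible group is determined by its formal group (Theorem \ref{rigid}).

For projective $X$, the spectrum $\EE(X,G)$ need not be even or complex orientable. Nevertheless, a ring map between two such spectra still determines a map of the underlying varieties.

\begin{thmA}\label{B}
Let $(X,G)$ and $(X',G')$ be projective Lurie pairs of the same height. For every ring map $F\colon \EE(X,G)\to\EE(X',G')$, there is a unique morphism of pairs $(f,\varphi)$ such that $F$ and the $\E_\infty$-map $\EE(f,\varphi)$ become homotopic on the members of an affine open cover of $X'$. The map $f$ is finite \'etale.
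\end{thmA}

This applies to the topological automorphic forms of Behrens--Lawson \cite{BL}. These are defined by a unitary Shimura variety $X$, whose universal abelian scheme $\A$ has an action of an order in a simple $\Q$-algebra $B$. We take $B$ to be a division algebra and the level to be small, so that $X$ is a projective scheme.

\begin{thmA}\label{C}
Let $\TAF$ and $\TAF'$ be two such theories at the prime $p$, of the same height $n\geq 3$. Every ring map $\TAF\to\TAF'$ determines a finite \'etale map $f\colon X'\to X$ of $p$-completed Shimura varieties, for which there is an isogeny $\A'\to f^\ast\A$ of degree prime to $p$. If such a ring map exists, then $B\simeq B'$ as $\Q$-algebras.
\end{thmA}

For elliptic curves, we obtain a complete list of operations, both $p$-adically and integrally. Write $E$ and $E'$ for the universal elliptic curves over $U$ and $U'$.

\begin{thmA}\label{D}
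Let $U$ and $U'$ be affine and \'etale over $\M_\Ell^{\mathrm{sm}}$, or both over its $p$-completion, with $U'$ connected. In the first case, assume that $U'$ is finite \'etale over $\M_\Ell^{\mathrm{sm}}[\frac1N]$ and set $\Lambda=\Z[\frac1N]$. In the second, assume that $U'$ has a supersingular point and set $\Lambda=\Z_p$. Then ring maps $\Otop(U)\to\Otop(U')$ are in bijection with triples
\[f\colon U'\to U,\qquad \iota\colon E'\to f^\ast E,\qquad k\in\Lambda^\times,\]
where $\iota$ is a cyclic isogeny with degree in $\Lambda^\times$, modulo $(f,\iota,k)\sim(f,-\iota,-k)$. Each of these ring maps lifts to a map of $\E_\infty$-rings.
\end{thmA}

For example, this describes all ring maps between the spectra $\TMF(m)$ for $m\geq3$ and $\TMF_1(m)$ for $m\geq 4$. At level one, only the parameter $k$ remains.

\begin{thmA}\label{E}
Let $R$ be $\tmf$ or $\TMF$. Every ring endomorphism of $R_p$ agrees on $p$-completed $\MU$-homology with the Adams operation $\psi^k$, for a unique $k\in\Z_p^\times/\{\pm1\}$. For a ring endomorphism of $R[\frac1N]$, this $k$ lies in $\Z[\frac1N]^\times/\{\pm1\}$ and is independent of $p\nmid N$. In particular, every ring endomorphism of $R$ is the identity on $\MU$-homology.
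\end{thmA}

Taking connective covers, the same conclusions hold for the effect on $\tmf$ of an endomorphism of $\Tmf$.

These theorems have two limitations. We do not claim that the $\E_\infty$-lifts are unique, and we do not compute spaces of $\E_\infty$-maps. Also, Theorems \ref{B} and \ref{E} identify a ring map only locally, or on $\MU$-homology, rather than up to homotopy.

\subsection*{Outline}
\begin{itemize}
\item In \S\ref{s1}, we prove the rigidity theorem for $p$-divisible groups and deduce Theorems \ref{A} and \ref{B}.
\item In \S\ref{s2}, we pass from $p$-divisible groups to abelian schemes and prove Theorems \ref{C} and \ref{D}.
\item In \S\ref{s3}, we prove Theorem \ref{E} and discuss the ordinary locus.
\end{itemize}

\subsection*{Past and future work}
Operations on elliptic cohomology were built from isogenies by Baker \cite{Bak} and Ando \cite{Ando}, and as $\E_\infty$-maps by Davies \cite{Dav,DavH}; see \cite{GN} for isogenies of oriented elliptic curves. Our results go in the converse direction. The closest earlier theorem is that of Goerss--Hopkins--Miller, which concerns the formal neighbourhood of one point of maximal height.

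On the algebraic side, we rely on theorems of Tate \cite{Tate}, Drinfeld \cite{Katz}, and de Jong \cite{dJ}. Theorem \ref{rigid} resembles Kedlaya's minimal slope conjecture, proven by Tsuzuki \cite{Tsu} and D'Addezio \cite{DAd}, which recovers an irreducible overconvergent $F$-isocrystal from its part of minimal slope. That statement holds up to isogeny in characteristic $p$. Ours is integral and in mixed characteristic, and our proof does not use theirs. The integral half of Theorem \ref{D} is close to the formal-group isogeny theorems of the Chudnovskys and Bost \cite{Bost}. The use of quasi-coherent descent in \S\ref{proj} is in the spirit of Mathew--Meier \cite{MM}. We leave open whether the homotopy ring spectrum of an anchored pair admits only one $\E_\infty$-structure.

\subsection*{Conventions}
We write $(-)_p$ for $p$-completion. For a $p$-divisible group $G$ over a $p$-complete ring, $\widehat{G}$ is its formal completion along the zero section, $\omega$ is its sheaf of invariant differentials, and $G^\vee$ is its dual. Separable field extensions need not be algebraic. Isomorphisms count as cyclic isogenies.

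\section{Rigidity}\label{s1}

We recall the theorems of Lurie and Landweber in \S\ref{back}. In \S\ref{alg}, we show that a $p$-divisible group can be recovered from its formal group. Theorem \ref{A} follows in \S\ref{aff}, and Theorem \ref{B} in \S\ref{proj}.

\subsection{Algebro-geometric background}\label{back}

\begin{mydef}\label{pair}
A \emph{Lurie pair} of height $n$ consists of a formal scheme $X$ of finite presentation over $\Spf\Z_p$ and a $p$-divisible group $G$ on $X$ of dimension $1$ and height $n$, whose classifying map is formally \'etale. A \emph{morphism} $(X',G')\to(X,G)$ is a map $f\colon X'\to X$ with an isomorphism $\varphi\colon G'\simeq f^\ast G$. A closed point $x$ is \emph{supersingular} if $G_x$ is connected. The pair is \emph{anchored} if every connected component of $X$ has a supersingular point. It is \emph{projective} if $X_{\F_p}$ is projective and $\omega$ is ample on it.
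\end{mydef}

The completed local ring at a closed point $x$ is the universal deformation ring of $G_x$. This is a power series ring over $W(k(x))$ in $n-1$ variables. If $\widehat{G}_x$ has height $h$, then the Hasse invariants $v_1,\dots,v_{h-1}$ can be taken among these variables \cite[\S4]{Dri}. Hence $\mathcal{O}_X$ is $p$-torsion free, $X_{\F_p}$ is smooth, and $\widehat{G}$ satisfies Landweber's criterion. The locus of height at least $h$ is smooth of pure dimension $n-h$, and we write $X^{(h)}$ for its open part where $v_h$ is invertible.

\begin{theorem}[Lurie; see {\cite[Th.8.1.4]{BL}, \cite{DavL}, \cite[\S1.2]{Dav}}]\label{lurie}
There is a sheaf of $\E_\infty$-rings $\EE$ on the category of Lurie pairs of height $n$. For $X=\Spf R$, the spectrum $\EE(X,G)$ is even and weakly periodic, with $\pi_0=R$ and formal group $\widehat{G}$, naturally in the pair.
\end{theorem}

\begin{theorem}[Landweber; see {\cite[\S2.1]{HS}, \cite[Lectures 17--18]{Lur}}]\label{landweber}
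Let $D$ and $D'$ be even, weakly periodic, Landweber exact ring spectra. A map of spectra $D\to D'$ is determined by its effect on $\MU$-homology. Ring maps $D\to D'$ are in bijection with pairs consisting of a map $f\colon\Spec\pi_0D'\to\Spec\pi_0D$ and an isomorphism $\widehat{G}_{D'}\simeq f^\ast\widehat{G}_D$.
\end{theorem}

We need three results about homomorphisms of $p$-divisible groups.

\begin{theorem}\label{homs}
\begin{enumerate}
\item \emph{(Tate \cite[\S2.2]{Tate})} Over a complete Noetherian local ring of residue characteristic $p$, the functor $G\mapsto\widehat{G}$ is fully faithful on $p$-divisible groups with connected special fibre. For such $G$, we have $G[p^r]=\widehat{G}[p^r]$.
\item \emph{(de Jong \cite[Cor.1.2]{dJ})} Over a normal Noetherian domain of characteristic $p$, every homomorphism between the generic fibres of two $p$-divisible groups extends uniquely.
\item \emph{(Drinfeld \cite[Lm.1.1.3]{Katz})} Let $G$ and $H$ be $p$-divisible groups over a ring in which $p$ is nilpotent, and let $I$ be a nilpotent ideal. Reduction modulo $I$ is injective on $\Hom(G,H)$. There is an integer $a$ such that for every homomorphism $u$ modulo $I$, the multiple $p^au$ lifts. The map $u$ itself lifts if and only if this lift of $p^au$ kills $G[p^a]$.
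\end{enumerate}
\end{theorem}

De Jong states (2) for discrete valuation rings. The general case follows because a normal Noetherian domain is the intersection of its localisations at primes of height one.

\subsection{Recovering a $p$-divisible group from its formal group}\label{alg}

In this subsection, $R$ is a $p$-complete, $p$-torsion free Noetherian ring such that $\overline{R}=R/p$ is a regular excellent domain, with fraction field $K$. Fix a closed point $x$, with maximal ideal $\mathfrak{m}\subseteq\overline{R}$, and a $p$-divisible group $H$ of dimension $1$ over $R$. We assume:
\[H_x\text{ is connected, and the Hasse invariant of }H\text{ does not lie in }\mathfrak{m}^2.\tag{$\ast$}\]
For a Lurie pair, $(\ast)$ holds at every supersingular point. Write $\widehat{R}$ for the completed local ring at $x$, and put $S=\widehat{R}/p$, with fraction field $L$.

\begin{lemma}\label{notorsion}
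Let $K'$ be a separable extension of $K$, and let $G$ be a $p$-divisible group over $K'$. A homomorphism $G[p^r]\to H[p^r]_{K'}$ which vanishes on the identity component is zero.
\end{lemma}

\begin{proof}
We first show that $H[p](L^\sep)=0$. Choose a coordinate $t$ on $\widehat{H}_S$. Its $p$-series has the form $g(t^p)$, where the linear coefficient of $g$ is the Hasse invariant. Weierstrass preparation and Theorem \ref{homs}(1) give
\[H[p]_S=\Spec S[t]/\big(t^p\,h(t^p)\big)\]
for a distinguished polynomial $h$, whose constant term is a unit multiple of the Hasse invariant. If $h=1$, there is nothing to prove.

Otherwise $h(t^p)$ is irreducible over $L$. Indeed, as $S$ is normal, a proper factorisation would be one into monic polynomials over $S$. Both factors would be distinguished, which would put $h(0)$ in $\mathfrak{m}^2S$, contrary to $(\ast)$. An irreducible polynomial in $t^p$ has no root in $L^\sep$, so $H[p](L^\sep)=0$.

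A point of $H[p]$ with values in $(K')^\sep$ is algebraic over $K$. It is therefore defined over a separable algebraic extension of $K$, which embeds in $L^\sep$. Hence $H[p^r]$ has no nonzero points over $(K')^\sep$. The given homomorphism factors through the \'etale quotient of $G[p^r]$, which becomes constant over $(K')^\sep$, so it is zero.
\end{proof}

\begin{theorem}\label{rigid}
Assume $(\ast)$, and let $G$ be a $p$-divisible group over $R$ with $G_x$ connected. Then every isomorphism of formal groups $\alpha\colon\widehat{G}\to\widehat{H}$ extends to an isomorphism $G\to H$. The extension is unique, even after restriction to a nonempty open subset of $\Spf R$.
\end{theorem}

\begin{proof}
Two extensions agree over $K$ by Lemma \ref{notorsion}. They therefore agree modulo $p$, and then modulo every power of $p$ by Theorem \ref{homs}(3). This proves uniqueness.

By Theorem \ref{homs}(1), $\alpha$ extends to an isomorphism $\widetilde{\varphi}\colon G_{\widehat{R}}\to H_{\widehat{R}}$. We descend it to $R$ in three steps.

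\paragraph{(Descent to $K$)} As $\overline{R}$ is excellent, $L$ is separable over $K$. So $L\otimes_KL$ is geometrically reduced over $K$. It embeds in the product of its localisations at minimal primes, and these are separable field extensions $K'$ of $K$. Consider the two pullbacks of $\widetilde{\varphi}_L[p^r]$ to such a field $K'$. On the identity component of $G[p^r]_{K'}$, both are given by $\alpha$, which is defined over $K$. They therefore agree, by Lemma \ref{notorsion}. Hence the two pullbacks to $L\otimes_KL$ agree. By faithfully flat descent, applied for every $r$, the map $\widetilde{\varphi}_L$ comes from an isomorphism $G_K\to H_K$.

\paragraph{(Extension over $\overline{R}$)} By Theorem \ref{homs}(2), this isomorphism and its inverse extend over $\overline{R}$. Call the result $\overline{\varphi}$. Its base change to $S$ is the reduction of $\widetilde{\varphi}$, since the two agree over $L$.

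\paragraph{(Lifting to $R$)} Fix $m\geq1$. The map $R/p^m\to\widehat{R}/p^m$ is injective. For $m=1$ this holds because $\overline{R}$ is a domain, and the general case follows because $R$ and $\widehat{R}$ are $p$-torsion free. Let $u$ be the lift of $p^a\overline{\varphi}$ to $R/p^m$ given by Theorem \ref{homs}(3). By uniqueness of lifts, $u$ becomes $p^a\widetilde{\varphi}$ over $\widehat{R}/p^m$. So $u$ kills $G[p^a]$ after an injective base change, and hence kills it over $R/p^m$. Thus $\overline{\varphi}$ lifts to $R/p^m$.

These lifts are unique, so they are compatible and define a homomorphism $\varphi$ over $R$. It is an isomorphism because $\overline{\varphi}$ is. It induces $\alpha$ because it does so over each $\widehat{R}/p^m$.
\end{proof}

The Hasse invariant of $H$ is nonzero, so $\widehat{H}_K$ has height one and endomorphism ring $\Z_p$. Lemma \ref{notorsion} therefore also shows that
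\begin{equation}\label{endos}\End(H_K)=\Z_p.\end{equation}

\subsection{Proof of Theorem \ref{A}}\label{aff}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $X'=\Spf R'$ is connected, so that $R'/p$ is a regular domain of finite type over $\F_p$. By Theorem \ref{landweber}, ring maps $\EE(X,G)\to\EE(X',G')$ correspond to pairs $(f,\alpha)$ with $\alpha\colon\widehat{G}'\simeq f^\ast\widehat{G}$. Here $f$ is a map of formal schemes, as every ring homomorphism is $p$-adically continuous. By the naturality in Theorem \ref{lurie}, the map $\EE(f,\varphi)$ corresponds to $(f,\widehat{\varphi})$. So we must show that each $\alpha$ extends to a unique $\varphi$.

Let $x$ be a supersingular point of $X'$. The formal group of $(f^\ast G)_x$ is isomorphic to $\widehat{G}'_x$, so it has height $n$. As $f^\ast G$ itself has height $n$, the group $(f^\ast G)_x$ is connected. Now apply Theorem \ref{rigid} to $\alpha^{-1}$, with $H=G'$.

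Finally, $X$ and $X'$ are both formally \'etale over the moduli of $p$-divisible groups, so $f$ is \'etale.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{proj}

Let $(X,G)$ be a projective Lurie pair of height $n$, and write $T=\EE(X,G)$. A section of an ample line bundle on a projective variety of positive dimension has a zero. Applying this to $v_1,\dots,v_{n-1}$ in turn shows that $(X,G)$ is anchored. Its supersingular locus is finite.

The descent spectral sequence $H^i(X,\omega^w)\Rightarrow\pi_{2w-i}T$ has finitely many rows. By Serre vanishing, for $w\gg0$ every section of $\omega^w$ on $X_{\F_p}$ lifts to $X$, and then to $\pi_{2w}T$. An element $s\in\pi_{2w}T$ with $w>0$ determines a section of $\omega^w$. We write $X_s\subseteq X$ for the affine open where this section is invertible.

In the next two lemmata, $D'=\EE(U',G')$ for an affine Lurie pair $(U',G')$ of height $n$.

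\begin{lemma}\label{localise}
Restriction is a bijection from ring maps $\EE(X_s,G)\to D'$ to ring maps $T\to D'$ which send $s$ to a unit.
\end{lemma}

\begin{proof}
Let $D=T[s^{-1}]$. Inverting $s$ in the descent spectral sequence kills all higher cohomology, so $D$ is even and weakly periodic. The ring $\pi_0D$ is the coordinate ring of the nonvanishing locus of $s$ in the algebraisation of $X$. It is $p$-torsion free, with $p$-completion $\mathcal{O}(X_s)$, so $D$ is Landweber exact. As $\pi_0D'$ is $p$-complete, Theorem \ref{landweber} identifies ring maps $\EE(X_s,G)\to D'$ with ring maps $D\to D'$.

Let $F\colon T\to D'$ be a ring map inverting $s$. The maps $F(s)^{-m}F$ extend $F$ over the telescope $D$. On $\MU$-homology, this extension is the localisation of the ring homomorphism $\MU_\ast F$. Applying Theorem \ref{landweber} to $D\otimes D$ shows that the extension is a ring map. Applying it to $D$ shows that it is the only ring map extending $F$.
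\end{proof}

Since $F$ is only multiplicative up to homotopy, it is not formal that it carries open covers to open covers. This is the purpose of the next lemma.

\begin{lemma}\label{cover}
Let $F\colon T\to D'$ be a ring map, and let $y$ be a closed point of $U'$ at which $\widehat{G}'$ has height $h$. If $s_0,\dots,s_r\in\pi_{2\ast}T$ have no common zero on $X^{(h)}$, then some $F(s_i)$ is nonzero at $y$.
\end{lemma}

\begin{proof}
Shrink $U'$ so that $\omega$ is trivial and the ideal of $y$ is generated by a regular sequence. Let $M$ be the quotient of the $D'$-module $D'$ by this sequence, so $\pi_\ast M=k(y)[u^{\pm1}]$.

Let $Z\to X$ be the scheme of isomorphisms between $\widehat{G}$ and $\widehat{G}'_y$. For an affine open $U\subseteq X$, Landweber exactness gives
\[\pi_\ast\big(\EE(U,G)\otimes M\big)=\mathcal{O}(Z\times_XU)[u^{\pm1}].\]
The scheme $Z$ is affine over $X^{(h)}$. In turn, $X^{(h)}$ is affine, being the nonvanishing locus of the section $v_h$ of an ample line bundle on a projective scheme. So $Z$ is affine.

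A finite affine cover of $X$ expresses $T$ as a finite limit, which commutes with $-\otimes M$. We conclude that $\pi_\ast(T\otimes M)=\mathcal{O}(Z)[u^{\pm1}]$. The $s_i$ have no common zero on $Z$, so
\[\pi_\ast(T\otimes M)=\sum_i s_i\,\pi_\ast(T\otimes M).\]
The composite $a\colon T\otimes M\to D'\otimes M\to M$ is surjective on homotopy groups and satisfies $a(s_im)=F(s_i)a(m)$. If every $F(s_i)$ vanished at $y$, we would obtain $\pi_\ast M=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By ampleness and quasi-compactness, we can choose $s_0,\dots,s_r$ of positive degree in $\pi_{2\ast}T$, such that the $X_{s_i}$ cover $X$ and each contains every supersingular point. Put $U_i'=X'_{F(s_i)}$.

Lemma \ref{cover}, applied to all the $s_i$ together, shows that the $U_i'$ cover $X'$. Applied to a single $s_i$ with $h=n$, it shows that $U'_i$ contains every supersingular point of $X'$. The connected components of $X'_{\F_p}$ are irreducible and each has a supersingular point. So every $U'_i$ is anchored, as is every $U_i'\cap U_j'$.

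By Lemma \ref{localise} and Theorem \ref{A}, the composite $T\to\EE(X',G')\to\EE(U_i',G')$ is induced by a unique morphism of pairs $(U'_i,G')\to(X_{s_i},G)$. The same statement for $s_is_j$ shows that these morphisms agree on overlaps. They glue to the required $(f,\varphi)$.

Any other such morphism has the same $f$ and $\widehat{\varphi}$ on small affine opens, by Lemma \ref{localise} and Theorem \ref{landweber}. It then has the same $\varphi$, by the uniqueness in Theorem \ref{rigid}. Finally, $f$ is \'etale and proper, hence finite.
\end{proof}

\section{Classifications}\label{s2}

We now replace isomorphisms of $p$-divisible groups by isogenies, first for Shimura varieties in \S\ref{taf} and then for modular curves in \S\ref{ell}. We use three standard results.

\begin{enumerate}
\item[(i)] For abelian varieties over a finitely generated field of characteristic $p$, the map $\Hom(A,A')\otimes\Z_p\to\Hom(A[p^\infty],A'[p^\infty])$ is bijective \cite[Th.2.6]{dJ}.
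\item[(ii)] Over a normal Noetherian integral scheme, a homomorphism between the generic fibres of two abelian schemes extends uniquely \cite[Pr.I.2.7]{FC}.
\item[(iii)] A homomorphism of abelian schemes modulo $p$ lifts modulo $p^m$ if the induced homomorphism of $p$-divisible groups does. This is the Serre--Tate theorem \cite[Th.1.2.1]{Katz}.
\end{enumerate}

\subsection{Proof of Theorem \ref{C}}\label{taf}

In the setting of \cite[\S\S6--8]{BL}, the algebra $B$ has dimension $2n^2$ over $\Q$, and
\[\A[p^\infty]\simeq G^n\times(G^\vee)^n.\]
Here $(X,G)$ is a Lurie pair of height $n$, and $\TAF=\EE(X,G)$.

This pair is projective. Indeed, the determinant of the Hodge bundle of $\A$ is ample \cite[\S V.2]{FC}. On $X_{\F_p}$, its $(p-1)$st power is $\omega^{2n(p-1)}$, by the duality between the Hasse invariants of $G$ and $G^\vee$ \cite[Pr.2]{Far}.

\begin{proof}[Proof of Theorem \ref{C}]
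Theorem \ref{B} provides a finite \'etale map $f$ and an isomorphism $G'\simeq f^\ast G$. From this we obtain an isomorphism $\lambda\colon\A'[p^\infty]\simeq f^\ast\A[p^\infty]$ over $X'$. Work on one component of $X'$, and let $K$ be the function field of its special fibre.

By \eqref{endos} and duality, $G'_K$ and its dual both have endomorphism ring $\Z_p$. There are no nonzero homomorphisms between them in either direction. Indeed, such a homomorphism extends to a neighbourhood of a supersingular point by Theorem \ref{homs}(2). It is determined by its fibre there, by Theorem \ref{homs}(3). That fibre is zero, since the slopes $\frac1n$ and $1-\frac1n$ differ for $n\geq3$. Hence (i) gives
\[\Hom(\A'_K,f^\ast\A_K)\otimes\Z_p=\lambda\circ\big(M_n(\Z_p)\times M_n(\Z_p)\big).\]

Choose $b\in\Hom(\A'_K,f^\ast\A_K)$ congruent to $\lambda$ modulo $p$ in this module. Then $b[p^\infty]=\lambda\circ g$ for a pair $g$ of invertible matrices, so $b$ is an isogeny of degree prime to $p$. It extends over the special fibre by (ii). As $\lambda\circ g$ is defined over $X'$, it lifts to $X'$ by (iii).

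The same calculation shows that $\End(\A'_K)\otimes\Q$ has dimension $2n^2$. This algebra contains $B'$ and, through $b$, a copy of $B$. Both have dimension $2n^2$, so $B\simeq B'$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}\label{ell}

\begin{prop}\label{isogeny}
Let $\Spf R$ be connected and \'etale over the $p$-completion of $\M_\Ell^{\mathrm{sm}}$, with universal curve $E'$, and suppose it has a supersingular point. Let $C$ be an elliptic curve over $R$, and let $\alpha\colon\widehat{E}'\to\widehat{C}$ be an isomorphism. Then $\alpha=k\,\widehat{\iota}$ for a cyclic isogeny $\iota\colon E'\to C$ of degree prime to $p$ and some $k\in\Z_p^\times$. The pair $(\iota,k)$ is unique up to a common sign.
\end{prop}

\begin{proof}
Since $\widehat{C}\simeq\widehat{E}'$, the curve $C$ is supersingular wherever $E'$ is. By Theorem \ref{rigid}, $\alpha$ extends to an isomorphism $\varphi\colon E'[p^\infty]\to C[p^\infty]$. Let $K$ be the fraction field of $R/p$. By (i) and \eqref{endos},
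\[\Hom(E'_K,C_K)\otimes\Z_p=\Z_p\varphi.\]
So $\Hom(E'_K,C_K)$ is infinite cyclic, and a generator $\iota$ satisfies $\varphi=k\,\iota[p^\infty]$ with $k\in\Z_p^\times$. Thus $\iota$ has degree prime to $p$. It is cyclic because it is divisible by no integer greater than $1$.

The isogeny $\iota$ extends over $R/p$ by (ii), and lifts to $R$ by (iii) and Grothendieck's existence theorem. The only cyclic isogenies of degree prime to $p$ in $\Z\iota$ are $\pm\iota$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Theorem \ref{landweber}, ring maps correspond to pairs $(f,\alpha)$ with $\alpha\colon\widehat{E}'\simeq f^\ast\widehat{E}$. A triple $(f,\iota,k)$ defines the pair $(f,k\,\widehat{\iota})$. In the $p$-complete case, Proposition \ref{isogeny} and Theorem \ref{A} finish the proof.

In the integral case, write $U'=\Spec R$. Let $K$ be the fraction field of $R$, and put $C=f^\ast E$. For a prime $\ell\nmid N$, let $S$ be any connected factor of the $\ell$-completion of $R$. As $U'$ is finite \'etale over $\M_\Ell^{\mathrm{sm}}[\frac1N]$, the ring $S$ has a supersingular point, and $R\subseteq S$. By Proposition \ref{isogeny}, we have $\alpha=k_S\widehat{\iota}_S$ over $S$.

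It follows that $\Hom(E'_{\overline{K}},C_{\overline{K}})$ is nonzero. It is infinite cyclic, since the $j$-invariant of $E'$ is transcendental. Let $\iota$ be a generator. Each $\iota_S$ is cyclic, so it equals $\pm\iota$. Hence the degree of $\iota$ is prime to every $\ell\nmid N$.

Put $k=d\alpha/d\iota\in\overline{K}$. The Galois group of $K$ acts on $\iota$ by signs, so $r=k^2$ lies in $K$. In the fraction field of each $S$, we have $r=k_S^2\in\Z_\ell^\times$. The continuous derivations of $S$ kill $r$, so $dr=0$ in $\Omega^1_{K/\Q}$, and $r$ is algebraic over $\Q$.

For all but finitely many $\ell$, every prime of $\Q(r)$ over $\ell$ lies under some $S$. So $\ell$ splits completely in $\Q(r)$, and Chebotarev's theorem gives $r\in\Q$. As $r$ is the square of a unit in $\Z_\ell$ for every $\ell\nmid N$, we obtain $k\in\Z[\frac1N]^\times$.

Now $d\iota=d\alpha/k$ is defined over $K$, so $\iota$ is too, and it extends over $R$ by (ii). Over a torsion free ring, homomorphisms of formal groups are determined by their derivatives. Thus $\alpha=k\,\widehat{\iota}$, and $(\iota,k)$ is unique up to a common sign.

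Finally, by \cite[Th.A]{DavH}, the sheaf of $\E_\infty$-rings $\Otop$ is functorial in isogenies of invertible degree. This gives $\E_\infty$-maps realising $(f,\iota)$ and the multiplication by each integer dividing a power of $N$. The latter are equivalences, so every $k\in\Z[\frac1N]^\times$ is realised as well.
\end{proof}

\section{Applications}\label{s3}

In \S\ref{adams}, we return to the Adams operations of \cite{Dav} and prove Theorem \ref{E}. In \S\ref{ord}, we show that Theorem \ref{A} fails without a supersingular point.

\subsection{Adams operations and Theorem \ref{E}}\label{adams}

Recall from \cite[\S5]{Mat} that $\MU_\ast\tmf$ is a polynomial ring over $\Z$, which classifies cubic curves with a coordinate on their formal group. The ring $\MU_\ast\TMF$ is its localisation at the discriminant. A ring map from $\tmf$ to an even, weakly periodic, Landweber exact spectrum $D$ therefore defines a cubic curve $C$ over $\pi_0D$ and an isomorphism $\widehat{G}_D\simeq\widehat{C}$. This pair determines the induced map on $\MU$-homology.

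\begin{proof}[Proof of Theorem \ref{E}]
Let $F$ be a ring endomorphism of $R_p$, and write $\M$ for the $p$-completion of $\M_\Ell^{\mathrm{sm}}$. For each affine \'etale $U\to\M$, consider the composite
\[\tmf\to R_p\xrightarrow{F}R_p\to\Otop(U).\]
These composites define a cubic curve $C$ on $\M$ and an isomorphism $\alpha\colon\widehat{E}\simeq\widehat{C}$. Let $W\subseteq\M$ be the open substack where $C$ is smooth. It contains the supersingular points, since the formal group of a singular cubic has height $1$ or $\infty$.

Choose an odd prime $\ell\neq p$. Let $U$ be a connected component of the preimage of $W$ in the moduli of curves with full level $\ell$ structure. Then $U$ is affine, is Galois over $W$, and has a supersingular point. Proposition \ref{isogeny} gives $\alpha=k\,\widehat{\iota}$ over $U$, with $\iota$ cyclic of some degree $m$ prime to $p$.

By uniqueness, $\ker\iota$ descends to $W$. It defines a section over $W_{\F_p}$ of the finite \'etale cover of $\M_{\F_p}$ classifying cyclic subgroups of order $m$. This cover is connected by Igusa's theorem \cite[\S10.9]{KM}, and it has degree greater than $1$ unless $m=1$. So $m=1$, and $(C,\alpha)\simeq(E,[k])$ over $U$.

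This is the pair attached to an Adams operation, by its construction in \cite{Dav}. So $F$ and an Adams operation induce the same map $\MU_\ast\tmf\to\MU_\ast\Otop(U)$.

The ring $\MU_\ast R/p$ is a domain, and $\MU_\ast\Otop(U)/p$ is nonzero and flat over it. Both rings are torsion free before reduction, so the map between their $p$-completions is injective. Moreover, the completion of $\MU_\ast R$ is topologically generated by $\MU_\ast\tmf$ and, if $R=\TMF$, the inverse of the discriminant. Hence $F$ agrees with some $\psi^k$ on $p$-completed $\MU$-homology. This operation multiplies $c_4$ by $k^4$ and $c_6$ by $k^6$, which determines $k$ up to sign.

Now let $F$ be a ring endomorphism of $R[\frac1N]$, and let $k_p$ be the invariant of its completion at $p\nmid N$. The rational modular forms $F(c_4)$ and $F(c_6)$ equal $k_p^4c_4$ and $k_p^6c_6$. So $k_p^2$ is a rational number which is independent of $p$. It is the square of a unit in $\Z_p$ for every $p\nmid N$, and hence the square of an element of $\Z[\frac1N]^\times$.

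For $N=1$, this gives $k=\pm1$. The last claim follows, as $\MU_\ast R$ embeds in its $p$-completion.
\end{proof}

\subsection{The ordinary locus}\label{ord}

\begin{prop}\label{ordinary}
Let $(\Spf R,G)$ be a nonempty Lurie pair of height $n\geq2$, such that $\widehat{G}$ has height one at every point. Then $\EE(\Spf R,G)$ has a ring automorphism which is not homotopic to a map of $\E_\infty$-rings.
\end{prop}

\begin{proof}
As $R$ is formally smooth of positive relative dimension over $\Z_p$, it has a continuous derivation $\partial$ which is nonzero modulo $p$. The automorphism $f=\exp(p^2\partial)$ of $R$ is congruent to $\mathrm{id}+p^2\partial$ modulo $p^3$. Formal groups of height one have no nontrivial deformations. So the identity of $\widehat{G}$ modulo $p$ lifts to an isomorphism $\widehat{G}\simeq f^\ast\widehat{G}$, and Theorem \ref{landweber} gives a ring automorphism inducing $f$.

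The $\E_\infty$-ring $\EE(\Spf R,G)$ is $K(1)$-local. Its $\pi_0$ therefore has a lift of Frobenius $\psi$ which commutes with all $\E_\infty$-maps \cite{Hop}. If $f\psi=\psi f$, then $\partial\psi(r)\equiv\psi(\partial r)$ modulo $p$ for every $r\in R$. The left side is $\partial(r^p)\equiv0$, and the right side is $(\partial r)^p$. As $R/p$ is reduced, this forces $\partial\equiv0$ modulo $p$, a contradiction.
\end{proof}

For a connected affine Lurie pair of height $2$, we conclude that every multiplicative endomorphism lifts to an $\E_\infty$-map if and only if the base has a supersingular point.

\begin{thebibliography}{99}
\bibitem{Ando} M. Ando, \emph{Power operations in elliptic cohomology and representations of loop groups}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Bak} A. Baker, \emph{Hecke operators as operations in elliptic cohomology}, J. Pure Appl. Algebra 63 (1990).
\bibitem{BL} M. Behrens and T. Lawson, \emph{Topological automorphic forms}, Mem. Amer. Math. Soc. 204 (2010).
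\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).
\bibitem{DAd} M. D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023).
\bibitem{Dav} J. M. Davies, \emph{Constructing and calculating Adams operations on dualisable topological modular forms}, arXiv, 2021.
\bibitem{DavH} J. M. Davies, \emph{Hecke operators on topological modular forms}, Adv. Math. 452 (2024).
\bibitem{DavL} J. M. Davies, \emph{On Lurie's theorem and applications}, arXiv, 2020.
\bibitem{dJ} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).
\bibitem{Dri} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR Sb. 23 (1974).
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{Far} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
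\bibitem{GH} P. Goerss and M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured ring spectra, Cambridge, 2004.
\bibitem{GN} D. Grossman-Naples, \emph{Isogenies of oriented elliptic curves}, arXiv:2610.30376.
\bibitem{Hop} M. Hopkins, \emph{$K(1)$-local $E_\infty$ ring spectra}, in Topological modular forms, Amer. Math. Soc., 2014.
\bibitem{HS} M. Hovey and N. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999).
\bibitem{Katz} N. Katz, \emph{Serre--Tate local moduli}, Lecture Notes in Math. 868, 1981.
\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton, 1985.
\bibitem{Lur} J. Lurie, \emph{Chromatic homotopy theory}, lecture notes, 2010.
\bibitem{Mat} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016).
\bibitem{MM} A. Mathew and L. Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015).
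\bibitem{Tate} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields, Springer, 1967.
\bibitem{Tsu} N. Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. 231 (2023).
\end{thebibliography}

\end{document}
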